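\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=red,urlcolor=red]{hyperref}

\newtheorem*{theoremA}{Theorem A}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ZZ}{{\widehat{\mathbb Z}}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\inn}{\operatorname{inn}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\GT}{\widehat{\operatorname{GT}}}
\newcommand{\PG}{{\mathrm{P}\Gamma}}
\newcommand{\kG}{{\check\Gamma}}
\newcommand{\kPG}{{\mathrm{P}\check\Gamma}}
\newcommand{\hp}{{\widehat\pi}}
\newcommand{\hB}{{\widehat B}}
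\newcommand{\hP}{{\widehat P}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\co}{\colon\thinspace}

\begin{document}

\title[Automorphisms of procongruence mapping class groups]{Automorphisms of procongruence mapping class groups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\kPG(S)$ be the congruence completion of the pure mapping class group of a surface $S$ of genus $g$ with $n$ punctures, where $3g-3+n>1$ and $(g,n)\neq(1,2)$. By a theorem of Boggi, the outer automorphisms of $\kPG(S)$ that respect nonseparating Dehn twists form the group $\Sigma_n\times\GT$. We give a short proof of this theorem and of its counterpart for the full mapping class group. The automorphisms are obtained by letting $\GT$ act on the profinite surface group, so that no presentation of a mapping class group is needed. That there are no others follows from an argument with point-pushing subgroups, which replaces the rigidity of the procongruence pants complex.
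\end{abstract}

\maketitle

\section{Introduction}
Let $S=S_{g,n}$ be an oriented surface of genus $g$ with $n$ punctures and negative Euler characteristic, and put $d(S)=3g-3+n$. We write $\Gamma(S)$ for its mapping class group and $\PG(S)$ for the subgroup fixing every puncture. The closures $\kG(S)$ and $\kPG(S)$ of these groups in $\Out(\hp_1(S))$ are the \emph{procongruence mapping class groups} of $S$.

Ivanov and McCarthy showed that, apart from a few small surfaces, the only nontrivial outer automorphism of $\Gamma(S)$ comes from reversing the orientation (cf.\ \cite{Ivanov}, \cite{McC}). After completion, the role of this group of order $2$ is taken by Drinfeld's profinite Grothendieck-Teichm\"uller group $\GT$.

An automorphism of $\kG(S)$ or $\kPG(S)$ is an \emph{$\I_0$-automorphism} if it sends the procyclic group generated by a nonseparating Dehn twist to a conjugate of itself. In genus $0$, this is no condition. We use the superscript $\I_0$ for the corresponding subgroups of $\Aut$ and $\Out$. Our purpose is to give a short proof of the main theorem of Boggi's paper \cite{Bo}:

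\begin{theoremA}Let $d(S)>1$.
\begin{enumerate}
\item There is a natural isomorphism $\Out^{\I_0}(\kG(S))\cong\GT$.
\item If $S\neq S_{1,2}$, there is a natural isomorphism
\[\Out^{\I_0}(\kPG(S))\cong\Sigma_n\times\GT.\]
The first factor consists of the classes of conjugations by elements of $\kG(S)$. The second consists of the classes preserving each point-pushing subgroup.
\end{enumerate}
\end{theoremA}

As in \cite{Bo}, ``natural'' means compatible with cutting along nonseparating curves and with removing punctures (cf.\ Section~\ref{naturality}). In (ii), the second factor is the centralizer of the first, except for $n=2$, when the first factor is central.

\begin{remark}
Two cases were known before \cite{Bo}, and we start from them, as that paper does. Genus $0$ is due to Harbater and Schneps \cite{HS} and to Hoshi, Minamide and Mochizuki \cite{HMM}. The case of $S_{1,2}$ is due to Minamide and Nakamura \cite{MN}.
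\end{remark}

There are two things to prove. The first is that an automorphism is determined by the one it induces on the surface cut along a nonseparating curve. This reduction is Boggi's. His proof shows that $\I_0$-automorphisms respect all Dehn twists, lets them act on the procongruence curve complex, and applies the rigidity theorems for the procongruence pants complex of \cite{BF} and \cite{BF2}. We restrict the automorphism to a point-pushing subgroup instead. This is a free profinite group, and the image of just one of its generators has to be determined (Section~\ref{cutsection}).

The second is that every element of $\GT$ occurs. In \cite{Bo}, an action on the full profinite completion of $\PG(S)$ is constructed, first in genus $\leq 2$ by means of profinite hyperelliptic mapping class groups, and then in general by means of Gervais' presentation. Lochak, Nakamura and Schneps \cite{LNS2} construct such an action for $n\leq 1$ by checking Wajnryb's relations. Earlier, actions of subgroups of $\GT$ were given in \cite{LNS}, \cite{HLS} and \cite{NS}.

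For Theorem~A, no relations need to be checked. Since $\kG(S)$ is a subgroup of $\Out(\hp_1(S))$, it suffices to find automorphisms of $\hp_1(S)$ that normalize it. We view $S_{g,1}$ as a double cover of a disc, so that the action of $\GT$ on braid groups gives an action on $\hp_1(S_{g,1})$. All Humphries generators but one are lifts of braids, and the last is handled by a one-line computation (Section~\ref{actionsection}).

The resulting automorphisms have the same shape as those of \cite{LNS2}: Drinfeld's action on a chain of twists, and a power map on the remaining generator. The use of hyperelliptic covers is modelled on computations of Galois actions (cf.\ \cite{IM}, \cite{Nakamura}). Treating a profinite Dehn twist through a splitting of the surface group is standard in combinatorial anabelian geometry (cf.\ \cite{HM}).

The results we take as given are stated in Section~\ref{prelim}. We do not treat the further results of \cite{Bo} on full profinite completions, surfaces with boundary and the Teichm\"uller tower.

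\section{Notations and preliminary results}\label{prelim}
\subsection{Surfaces and mapping class groups}
Surfaces have negative Euler characteristic, diffeomorphisms preserve orientations, and curves are simple and closed. The Dehn twist about $\gamma$ is denoted by $\tau_\gamma$. For profinite groups, homomorphisms are continuous and generation is topological. We have $\kG(S)/\kPG(S)=\Sigma_n$, and we put
\[A(S):=\Aut^{\I_0}(\kPG(S)),\qquad O(S):=\Out^{\I_0}(\kPG(S)).\]

We use the basic facts of \cite[Chapters 1--5]{FM} freely. In particular, for $g\geq 1$, the nonseparating Dehn twists are conjugate in $\PG(S)$ and generate it. For $g\geq 2$ and $n\leq 1$, \emph{Humphries' theorem} says that $\Gamma(S)$ is generated by the twists about a chain $\alpha_1,\dots,\alpha_{2g}$ and about one boundary curve $\delta$ of a regular neighborhood of $\alpha_1\cup\alpha_2\cup\alpha_3$.

\subsection{Point-pushing subgroups}
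Let $P$ be a puncture of $S$ such that $S\cup P$ still has negative Euler characteristic.

\begin{theorem}[{\cite[Section~2 and Corollary~4.7]{congtop}}]\label{birman}
Filling in $P$ induces an epimorphism $\kPG(S)\to\kPG(S\cup P)$. Point-pushing identifies its kernel $K_P(S)$ with $\hp_1(S\cup P,P)$, and the centralizer of $K_P(S)$ in $\kPG(S)$ is trivial.
\end{theorem}

\begin{remark}\label{determined}
Let $K$ be a normal subgroup of a group $G$ with trivial centralizer. An automorphism $\phi$ of $G$ which is the identity on $K$ is the identity, because $x^{-1}\phi(x)$ centralizes $K$ for all $x\in G$.
\end{remark}

\subsection{Nonseparating curves and their stabilizers}
For a nonseparating curve $\alpha$, let $\kPG(S)_\alpha$ and $\kPG(S)_{\vec\alpha}$ be the closures of the stabilizers in $\PG(S)$ of the unoriented and of the oriented curve. The second group has index $2$ in the first. It consists of the elements fixing the class $[\alpha]$ in the homology $H:=H_1(S_g,\ZZ)$ of the closed surface.

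\begin{theorem}\label{twists}\leavevmode
\begin{enumerate}
\item We have $\tau_\alpha^\ZZ\cong\ZZ$, and cutting along $\alpha$ induces an exact sequence
\[1\to\tau_\alpha^\ZZ\to\kPG(S)_{\vec\alpha}\to\kPG(S\ssm\alpha)\to 1.\]
\item The normalizer of $\tau_\alpha^\ZZ$ in $\kPG(S)$ is $\kPG(S)_\alpha$. In particular, it centralizes $\tau_\alpha$.
\item If a conjugate $t\neq\tau_\alpha$ of $\tau_\alpha$ commutes with $\tau_\alpha$, the pair $(\tau_\alpha,t)$ is conjugate in $\kPG(S)$ to a pair of Dehn twists about disjoint curves.
\end{enumerate}
\end{theorem}

Item (i) is \cite[Theorem~3.1]{congtop} (cf.\ also \cite[Theorem~4.5]{B3}). For (ii), see \cite[Theorem~4.10 and Corollary~4.12]{BF}. Item (iii) says that two profinite curves with commuting twists span an edge of the procongruence curve complex. It is an input of \cite{Bo} as well, and we quote it in the form in which it is drawn there from \cite[Corollary~4.12]{BF} (cf.\ the proof of Proposition~3.5 in \cite{Bo}). We use it only once, in Lemma~\ref{cut}.

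A closed subgroup of a profinite group is never conjugate to a proper subgroup of itself, as one sees in the finite quotients. So (ii) gives, for $\lambda\in\ZZ^\ast$ and $\nu\in\ZZ$:
\begin{equation}\label{powers}
\text{if $\tau_\alpha^\lambda$ and $\tau_\alpha^\nu$ are conjugate in $\kPG(S)$, then $\lambda=\nu$.}
\end{equation}

\subsection{The Grothendieck-Teichm\"uller group and braids}
We regard the braid group $B_m$ as the mapping class group of a disc with $m$ marked points on a diameter. Its standard generators are $\sigma_1,\dots,\sigma_{m-1}$ and its pure subgroup is $P_m$. Let $\cB$ be a complete bracketing of the $m$ points. A bracket $I$ of $\cB$ is represented by a round subdisc $D_I$. It inherits a bracketing $\cB|I$, and collapsing it to one point gives a bracketing $\cB/I$.

The group $\GT$ is a group of pairs $F=(\lambda,f)$, with $\lambda\in\ZZ^\ast$ and $f$ in the derived subgroup of the free profinite group of rank $2$. Its defining equations express that it acts on the profinite operad of parenthesized braids (cf.\ \cite[Section~4]{Drinfeld}, \cite{Horel}). Thus $F$ gives an automorphism $F_\cB$ of $\hB_m$ for every $\cB$, with the following properties:
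\begin{itemize}
\item[(B1)] $F_\cB$ induces the identity on $\Sigma_m$, and its outer class does not depend on $\cB$. For $m=2$, it is given by $\sigma_1\mapsto\sigma_1^\lambda$.
\item[(B2)] The map $\hB_{|I|}\to\hB_m$ induced by the inclusion of $D_I$ intertwines $F_{\cB|I}$ and $F_\cB$.
\item[(B3)] The cabling map $\hP_{m-|I|+1}\to\hP_m$, which replaces the collapsed strand by $|I|$ parallel strands, intertwines $F_{\cB/I}$ and $F_\cB$.
\item[(B4)] $F_\cB$ preserves the kernel of each map $\hP_m\to\hP_{m-1}$ which deletes a strand.
\end{itemize}

\subsection{The known cases}
In genus $\leq 1$, the procongruence and profinite completions agree (cf.\ \cite{Asada}). Hence $\kPG(S_{0,n})$ is the quotient of $\hP_{n-1}$ by its center, and the $F_\cB$ induce on it the \emph{standard} outer action of $\GT$. Likewise, the twists about a chain of three curves identify $\kPG(S_{1,2})$ with the quotient of $\hB_4$ by its center.

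\begin{theorem}\label{known}\leavevmode
\begin{enumerate}
\item For $n\geq 4$, the standard outer action on $\kPG(S_{0,n})$ commutes with that of $\Sigma_n$ and is compatible with filling in punctures. It is faithful, and its image meets that of $\Sigma_n$ trivially \textup{(cf.\ \cite{IM}, \cite{HS})}.
\item For $n\geq 5$, we have $\Out(\kPG(S_{0,n}))=\Sigma_n\times\GT$ \textup{(cf.\ \cite{HS}, \cite[Corollary~C]{HMM})}, and $\kPG(S_{0,n})$ is characteristic in $\kG(S_{0,n})$ \textup{(cf.\ \cite[Proposition~4.1]{MN})}.
\item Every outer automorphism of $\kPG(S_{1,2})$ comes from the action of $\GT$ on $\hB_4$ \textup{(cf.\ \cite[Theorem~4.3 and Corollary~C]{MN})}.
\end{enumerate}
\end{theorem}

\section{Homomorphisms between outer automorphism groups}\label{cutsection}
\subsection{Cutting along a nonseparating curve}
Until Section~\ref{typesection}, we assume $g\geq 1$ and $d(S)>1$. We put $G:=\kPG(S)$ and fix a nonseparating curve $\alpha$. Let $Q_+$ and $Q_-$ be the two new punctures of $S\ssm\alpha$.

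Let $A(S)_\alpha$ be the stabilizer of $\tau_\alpha^\ZZ$ in $A(S)$. It surjects onto $O(S)$. For $\phi\in A(S)_\alpha$, we write $\phi(\tau_\alpha)=\tau_\alpha^\lambda$, with $\lambda\in\ZZ^\ast$. Then $\phi(\tau_\gamma)$ is conjugate to $\tau_\alpha^\lambda$ for every nonseparating curve $\gamma$.

\begin{lemma}\label{cut}
Every $\phi\in A(S)_\alpha$ preserves $G_{\vec\alpha}$, and the automorphism $\phi_\alpha$ it induces on $\kPG(S\ssm\alpha)$ belongs to $A(S\ssm\alpha)$.
\end{lemma}

\begin{proof}
The group $G_{\vec\alpha}$ is generated by $\tau_\alpha$ and the twists $\tau_\gamma$, with $\gamma$ nonseparating in $S$ and disjoint from $\alpha$. For $g\geq 2$, the curves which do not separate $S\ssm\alpha$ already suffice. For $g=1$, place $Q_-$ at infinity, so that $\PG(S\ssm\alpha)$ is generated by twists about curves enclosing two of the other punctures. A curve enclosing $Q_+$ is nonseparating in $S$. The twist about a curve enclosing $P,P'\neq Q_+$ is expressed by the lantern relation through curves enclosing $\{Q_+,P\}$, $\{Q_+,P'\}$ and $\{Q_+,P,P'\}$.

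By (ii) of Theorem~\ref{twists}, $\phi$ preserves $G_\alpha$. The images of the above generators act unipotently on $H$, so they cannot send $[\alpha]$ to $-[\alpha]$. Hence $\phi$ preserves $G_{\vec\alpha}$, and $\phi_\alpha$ is defined by (i) of Theorem~\ref{twists}. For $g=1$, we are done.

For $g\geq 2$, choose $\gamma$ nonseparating in $S\ssm\alpha$, and a curve $\beta$ which meets $\alpha$ once and misses $\gamma$. We have $\phi(\tau_\gamma)=t^\lambda$, where $t\neq\tau_\alpha$ is a conjugate of $\tau_\alpha$ commuting with $\tau_\alpha$. By (iii) of Theorem~\ref{twists}, some $h\in G$ conjugates $(\tau_\alpha,t)$ to $(\tau_{\alpha'},\tau_{\gamma'})$, with $\alpha'$ and $\gamma'$ disjoint. Both curves are nonseparating, since their twists act nontrivially on $H$.

Suppose that $\alpha'\cup\gamma'$ separates $S$. We argue as in the well-suited curve criterion of \cite{LM}. Let $r$ be the composite of $\phi$ with the natural epimorphism $G\to\Sp_{2g}(\Z/2)$. Since $[\alpha']=\pm[\gamma']$, we have $r(\tau_\alpha)=r(\tau_\gamma)$. So $r(\tau_\beta)$ commutes with $r(\tau_\alpha)$, and the braid relation makes them equal. By conjugation, $r$ identifies the twists about any two curves meeting once, and hence all nonseparating twists. Then $r$ has cyclic image, which is absurd.

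Thus $\alpha'\cup\gamma'$ does not separate. After multiplying $h$ by an element of $\PG(S)$, we have $(\alpha',\gamma')=(\alpha,\gamma)$, and so $h\in G_\alpha$. The element $(\tau_\alpha\tau_\beta)^3$ reverses $\alpha$ and fixes $\gamma$, so we may take $h\in G_{\vec\alpha}$. Therefore $\phi_\alpha(\tau_\gamma)$ is conjugate to $\tau_\gamma^\lambda$ in $\kPG(S\ssm\alpha)$.
\end{proof}

Let $s\in O(S\ssm\alpha)$ be the image of the transposition $(Q_+\,Q_-)\in\Sigma_{n+2}$. The main result of this section is:

\begin{theorem}\label{injection}
The assignment $\phi\mapsto\phi_\alpha$ induces a monomorphism
\[O(S)\hookrightarrow Z_{O(S\ssm\alpha)}(s)/\langle s\rangle.\]
\end{theorem}

\subsection{Two lemmas on point-pushing subgroups}

\begin{lemma}\label{push}
Let $\phi\in A(S)_\alpha$ and let $P$ be a puncture of $S$. If $\phi_\alpha$ preserves $K_P(S\ssm\alpha)$, then $\phi$ preserves $K_P(S)$.
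\end{lemma}

\begin{proof}
Let $\gamma$ be a curve which, together with $\alpha$, bounds an annulus whose only puncture is $P$. The element $x=\tau_\gamma\tau_\alpha^{-1}$ pushes $P$ along a simple nonseparating loop. Such loops generate $\pi_1(S\cup P,P)$, so $K_P(S)$ is the normal closure of $x$ in $G$.

By hypothesis, $\phi(x)\in G_{\vec\alpha}$ becomes trivial after cutting along $\alpha$ and filling in $P$. These two operations commute. By (i) of Theorem~\ref{twists}, the image of $\phi(x)$ in $\kPG(S\cup P)$ is therefore $\tau_\alpha^k$, for some $k\in\ZZ$. The image of $\phi(\tau_\gamma)=\phi(x)\tau_\alpha^\lambda$ is then $\tau_\alpha^{k+\lambda}$. It is conjugate to $\tau_\alpha^\lambda$, so $k=0$ by~\eqref{powers}. Hence $\phi(K_P(S))\subseteq K_P(S)$, and the same holds for $\phi^{-1}$.
\end{proof}

\begin{lemma}\label{rigid}
If $\phi\in A(S)_\alpha$ and $\phi_\alpha$ is the identity, then $\phi=\inn\tau_\alpha^k$ for some $k\in\ZZ$.
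\end{lemma}

\begin{proof}
\emph{The case $n\geq 2$.} We adapt the computation in the proof of \cite[Theorem~3.1]{congtop}. Choose a puncture $P$ of $S$. The group $K:=K_P(S)$ is free profinite, and $\phi$ preserves it by Lemma~\ref{push}.

Let $V\subset K\cap G_{\vec\alpha}$ be the subgroup generated by the loops which miss $\alpha$. For $v\in V$, we have $\phi(v)v^{-1}\in K\cap\tau_\alpha^\ZZ$. This intersection is trivial, because $\tau_\alpha^\ZZ$ injects into $\kPG(S\cup P)$. So $\phi$ is the identity on $V$.

By van Kampen's theorem, $K$ is generated by $V$ and a loop $y$ crossing $\alpha$ once. There is a simple loop $x\in V$ parallel to $\alpha$ such that $yxy^{-1}\in V$ and such that $\inn\tau_\alpha$, which is the identity on $V$, sends $y$ to $yx$. Since $\phi$ fixes $x$ and $yxy^{-1}$, the element $y^{-1}\phi(y)$ centralizes $x$. As $x$ belongs to a basis of $K$, its centralizer in $K$ is $x^\ZZ$ (cf.\ \cite[Theorem~9.1.12]{RZ}). Hence $\phi(y)=yx^k$ for some $k\in\ZZ$. So $\phi$ and $\inn\tau_\alpha^k$ agree on $K$, and they are equal by Theorem~\ref{birman} and Remark~\ref{determined}.

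\smallskip
\emph{The case $n\leq 1$.} Here $g\geq 2$. For $\gamma$ nonseparating in $S\ssm\alpha$, we have $\phi(\tau_\gamma)=\tau_\gamma\tau_\alpha^j$, with $j\in\ZZ$. This element is conjugate to $\tau_\alpha^\lambda$, so all $2\times 2$ minors of the endomorphism $\tau_\gamma\tau_\alpha^j-1$ of $H$ vanish. In a symplectic basis containing $[\alpha]$ and $[\gamma]$, one of these minors is $\pm j$. Hence $j=0$, and then $\lambda=1$ by~\eqref{powers}. Therefore $\phi$ is the identity on $G_{\vec\alpha}$.

Fix such a $\gamma$, and a curve $\beta$ which meets $\alpha$ once and misses $\gamma$. By Lemma~\ref{cut}, $\phi$ induces $\phi_\gamma\in A(S\ssm\gamma)$, which is the identity on $\kPG(S\ssm\gamma)_{\vec\alpha}$. The first case applies to $S\ssm\gamma$ and gives $\phi_\gamma=\inn\tau_\alpha^k$.

The automorphism $\inn\tau_\alpha^{-k}\circ\phi$ is then the identity on $G_{\vec\alpha}$ and sends $\tau_\beta$ to $\tau_\beta\tau_\gamma^m$, for some $m\in\ZZ$. Applying it to $\tau_\alpha\tau_\beta\tau_\alpha=\tau_\beta\tau_\alpha\tau_\beta$, we get $m=0$. By Humphries' theorem, $G_{\vec\alpha}$ and $\tau_\beta$ generate $G$. So $\phi=\inn\tau_\alpha^k$.
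\end{proof}

\subsection{Proof of Theorem~\ref{injection}}
By (ii) of Theorem~\ref{twists}, we have $O(S)=A(S)_\alpha/\inn(G_\alpha)$. The homomorphism $A(S)_\alpha\to O(S\ssm\alpha)$ of Lemma~\ref{cut} maps $\inn(G_\alpha)$ onto $\langle s\rangle$. This group is thus normal in the image, and so central there, as its order is at most $2$. This gives the homomorphism of the statement.

If the class of $\phi_\alpha$ lies in $\langle s\rangle$, we can compose $\phi$ with an element of $\inn(G_\alpha)$ so that $\phi_\alpha$ becomes the identity. Then $\phi$ is inner by Lemma~\ref{rigid}.\qed

\subsection{The type of an automorphism}\label{typesection}
Repeated cutting leads from $S$ to a sphere with $2g+n$ punctures.

\begin{definition}\label{type}
Let $2g+n\geq 4$, $\phi\in A(S)$ and $F\in\GT$. For $g=0$, we say that $\phi$ \emph{has type $F$} if its outer class is the standard action of $F$, up to a permutation of the punctures. For $g\geq 1$, we compose $\phi$ with an inner automorphism to bring it into $A(S)_\alpha$, and say that it has type $F$ if $\phi_\alpha$ does.
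\end{definition}

Conjugations by $\kG(S)$ which lie in $A(S)_\alpha$ induce conjugations by $\kG(S\ssm\alpha)$, and $\PG(S)$ is transitive on nonseparating curves. By induction on $g$, starting from (i) of Theorem~\ref{known}, it follows that the definition does not depend on the choices, that it is unaffected by composition with conjugations by $\kG(S)$, and that $\phi$ has at most one type.

\begin{corollary}\label{bound}
For $2g+n\geq 5$, there is a monomorphism
\[(\pi_S,\mu_S)\co O(S)\hookrightarrow\Sigma_n\times\GT\]
such that every $\phi\in A(S)$ has type $\mu_S(\phi)$. Its composite with the natural map $\Sigma_n\to O(S)$ is the inclusion of the first factor.
\end{corollary}

\begin{proof}
For $g=0$, this is (ii) of Theorem~\ref{known}. The centralizer of $(Q_+\,Q_-)$ in $\Sigma_{n+2}\times\GT$ is $\Sigma_n\times\langle(Q_+\,Q_-)\rangle\times\GT$. So the claim for $S$ follows from the claim for $S\ssm\alpha$ and Theorem~\ref{injection}.
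\end{proof}

\begin{corollary}\label{fill}
Let $2g+n\geq 5$ and $\phi\in A(S)$. If $\pi_S(\phi)$ fixes the puncture $P$, then $\phi$ preserves $K_P(S)$ and induces an element $\phi^P\in A(S\cup P)$ of the same type as $\phi$.
\end{corollary}

\begin{proof}
For $g=0$, this follows from (i) of Theorem~\ref{known}. For $g\geq 1$, we may assume $\phi\in A(S)_\alpha$. By induction, the statement holds for $\phi_\alpha$, so $\phi$ preserves $K_P(S)$ by Lemma~\ref{push}. The induced automorphism $\phi^P$ preserves $\tau_\alpha^\ZZ$, and $(\phi^P)_\alpha=(\phi_\alpha)^P$.
\end{proof}

\section{The action of the Grothendieck-Teichm\"uller group}\label{actionsection}
In this section, $S=S_{g,1}$ with $g\geq 2$, so that $\kG(S)=\kPG(S)$. We fix $F=(\lambda,f)\in\GT$.

\subsection{The hyperelliptic cover}
On a diameter of a disc $D$, mark the points
\[1,\,2,\,3,\,4,\,\ast,\,5,\,\dots,\,2g+1\]
in this order. Choose a complete bracketing $\cB$ of them which contains:
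\begin{itemize}
\item the pairs $(1\,2),(3\,4),(5\,6),\dots,(2g-1\;\,2g)$;
\item the brackets $I=((1\,2)(3\,4))$ and $(I\,\ast)$;
\item for $g\geq 5$, the bracket $J=(((5\,6)(7\,8))(9\;10))$.
\end{itemize}

We identify $S$ with the interior of the double cover of $D$ branched at $1,\dots,2g+1$, and choose a base point $\tilde\ast$ over $\ast$. Let $B^\ast\subset B_{2g+2}$ be the stabilizer of $\ast$. Each element of $B^\ast$ has a unique lift to $S$ fixing $\tilde\ast$, which defines a homomorphism
\[\ell\co\hB^\ast\to\kG(S).\]

Join $i$ to $i+1$ by a segment, with a small detour around $\ast$ for $i=4$. The preimages of these arcs form a chain $\alpha_1,\dots,\alpha_{2g}$, and $\ell$ sends the half twists along them to $\tau_{\alpha_1},\dots,\tau_{\alpha_{2g}}$ (cf.\ \cite[Section~9.4]{FM}).

The preimage of $D_I$ is a regular neighborhood of $\alpha_1\cup\alpha_2\cup\alpha_3$ and has two boundary curves. Let $e$ be the segment from $\ast$ to $\partial D_I$. The lift of $e$ starting at $\tilde\ast$ ends on one of these curves, and we call the \emph{other} one $\delta$. By Humphries' theorem, $\kG(S)$ is generated by $\ell(\hB^\ast)$ and $\tau_\delta$.

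\begin{theorem}\label{action}
There is an automorphism $\Phi_F\in A(S)$ such that
\[\Phi_F\circ\ell=\ell\circ F_\cB\qquad\text{and}\qquad\Phi_F(\tau_\delta)=\tau_\delta^\lambda.\]
For $g\geq 5$, it has type $F$.
\end{theorem}

\subsection{The action on the surface group}
The kernel $E$ of the map $\hP_{2g+2}\to\hP_{2g+1}$ deleting the strand $\ast$ is the free profinite group $\hp_1(D\ssm\{1,\dots,2g+1\},\ast)$. Conjugation by $B^\ast$ on $E$ is the natural action of mapping classes on loops.

Let $L\subset E$ be generated by the loops contained in $D_I\cup e$, and $R\subset E$ by the loops which stay outside the interior of $D_I$. Let $z\in L\cap R$ be the loop which follows $e$, goes once around $\partial D_I$ and comes back. The group $E$ has a basis of simple loops $x_i$ around the points $i$, with $x_i\in L$ for $i\leq 4$ and $x_i\in R$ for $i\geq 5$.

\begin{lemma}\label{preserve}
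The automorphism $F_\cB$ preserves $\hB^\ast$, $E$, $L$ and $R$. It sends $z$ to $z^\lambda$, and each $x_i$ to a conjugate of $x_i^\lambda$ in $E$.
\end{lemma}

\begin{proof}
For $\hB^\ast$ and $E$, this is (B1) and (B4). The group $L$ is the image of the analogue of $E$ for the bracket $(I\,\ast)$, so (B2) applies. The group $R$ is the image under cabling of the analogue of $E$ for $\cB/I$, so (B3) applies. The element $z$ comes from a generator of $P_2$ by cabling and inclusion, so $F_\cB(z)=z^\lambda$.

Finally, write $x_i=w\sigma_1^{\pm 2}w^{-1}$, with $w\in B_{2g+2}$. Since $F_\cB(\sigma_1)=\sigma_1^\lambda$, the element $F_\cB(x_i)$ is the conjugate of $x_i^\lambda$ by $F_\cB(w)w^{-1}$, which is pure by (B1). Pure braids preserve the conjugacy class of $x_i$ in $E$.
\end{proof}

Let $W$ be the quotient of $E$ by the normal closure of the $x_i^2$. We keep the names $L$, $R$, $z$ and $x_i$ for the images in $W$. An element of $W$ is \emph{even} or \emph{odd} according to its image under the homomorphism $W\to\Z/2$ which is nontrivial on every $x_i$. By covering theory, the even subgroup is $\hp_1(S,\tilde\ast)$, and the outer action of $\hB^\ast$ on it is $\ell$.

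By Lemma~\ref{preserve}, $F_\cB$ induces an automorphism $\psi$ of $W$. It preserves parity, because $\lambda$ is a unit. So $\psi$ restricts to $\hp_1(S,\tilde\ast)$, and in $\Out(\hp_1(S))$ we have
\begin{equation}\label{equivariance}
\psi\,\ell(w)\,\psi^{-1}=\ell(F_\cB(w))\qquad\text{for all }w\in\hB^\ast.
\end{equation}

\begin{lemma}\label{lasttwist}
As automorphisms of $\hp_1(S,\tilde\ast)$, we have $\psi\,\tau_\delta\,\psi^{-1}=\tau_\delta^\lambda$.
\end{lemma}

\begin{proof}
The group $\hp_1(S,\tilde\ast)$ is generated by the products $x_ix_j$. Hence it is generated by the even elements of $L$, the even elements of $R$, and the products $lr$ with $l\in L$ and $r\in R$ both odd. Each of these three sets is preserved by $\psi$.

The lift at $\tilde\ast$ of an even loop in $L$ or $R$ can be pushed off $\delta$. So $\tau_\delta$ fixes the first two sets pointwise, and the identity holds on them.

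An odd loop $l\in L$ lifts to a path which crosses $\delta$ once, when it leaves the preimage of $D_I$ along the other lift of $e$. An odd loop $r\in R$ then leads back to $\tilde\ast$ without crossing $\delta$. The twist inserts one turn around $\delta$ at the crossing. For a suitable orientation of $z$, we thus have
\[\tau_\delta^k(lr)=lz^kr.\]
By continuity, this holds for all $k\in\ZZ$ and all odd $l\in L$, $r\in R$. Therefore
\[\psi(\tau_\delta(lr))=\psi(l)\,z^\lambda\,\psi(r)=\tau_\delta^\lambda(\psi(lr)).\qedhere\]
\end{proof}

\subsection{Proof of Theorem~\ref{action}}
By~\eqref{equivariance} and Lemma~\ref{lasttwist}, $\psi$ normalizes $\ell(\hB^\ast)$ and $\tau_\delta^\ZZ$, and so the group $\kG(S)$ which they generate. We let $\Phi_F$ be conjugation by $\psi$. It remains to find its type for $g\geq 5$.

By (B1) and (B2), $\Phi_F$ raises each of $\tau_{\alpha_1},\tau_{\alpha_3},\dots,\tau_{\alpha_{2g-1}}$ to the power $\lambda$. Cutting successively along these $g$ curves, we get a punctured sphere $S'$ and an induced automorphism $\Phi'$ of $\kPG(S')$. Let $(\pi,F')\in\Sigma_{2g+1}\times\GT$ be its class. We have to show that $F'=F$.

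Doubling all three strands and including the disc $D_J$ gives a homomorphism $u\co\hP_3\to\hB^\ast$. The braids in $u(P_3)$ are supported on the complement in $D_J$ of the discs of the three pairs. The cover is trivial over this region, and $\ell\circ u$ acts by the same braid on its two lifts and trivially elsewhere. In $S'$, these lifts extend to two disjoint discs $\Delta_1$ and $\Delta_2$, each with three punctures. So $\ell\circ u$ induces a homomorphism $j\co\hP_3\to\kPG(S')$, which performs a given braid simultaneously in $\Delta_1$ and $\Delta_2$. By (B2) and (B3),
\[\Phi'\circ j=j\circ F_{((12)3)}.\]

For homomorphisms into $\kPG(S_{0,4})$, let $\sim$ denote equality up to conjugation by $\kG(S_{0,4})$. Let $p\co\hP_3\to\kPG(S_{0,4})$ be the quotient by the center. For a set $T$ of four punctures of $S'$, let $q_T\co\kPG(S')\to\kPG(S_{0,4})$ fill in all the others. If $T$ contains the three punctures of $\Delta_1$ or those of $\Delta_2$, then $q_T\circ j\sim p$. Otherwise, each disc keeps at most two punctures and $q_T\circ j$ has abelian image.

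Choose $T$ so that $\pi(T)$ contains the punctures of $\Delta_1$. By (i) of Theorem~\ref{known},
\[F'\circ q_T\circ j\;\sim\; q_{\pi(T)}\circ\Phi'\circ j\;=\;q_{\pi(T)}\circ j\circ F_{((12)3)}\;\sim\; p\circ F_{((12)3)}\;\sim\; F\circ p.\]
In particular, $q_T\circ j$ is surjective, so $q_T\circ j\sim p$. Hence $F'\circ p\sim F\circ p$, and $F'=F$, again by (i) of Theorem~\ref{known}.\qed

\section{Automorphisms of procongruence mapping class groups}
The surfaces with $d(S)>1$ are those with $2g+n\geq 5$, together with $S_{1,2}$ and $S_2$.

\subsection{Proof of (ii) of Theorem A for $2g+n\geq 5$}\label{general}
By Corollary~\ref{bound}, the map $(\pi_S,\mu_S)$ is an isomorphism as soon as $\mu_S$ is surjective. By Theorem~\ref{action}, this is the case for $S_{h,1}$, for all $h\geq 5$.

Surjectivity passes from a surface to the surface cut along a nonseparating curve, by Definition~\ref{type}. It also passes to the surface with a puncture filled in, by Corollary~\ref{fill} applied to the automorphisms with trivial permutation. Since $S$ is obtained from $S_{h,1}$, for $h$ large, by cutting and then filling in punctures, we get
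\[O(S)\cong\Sigma_n\times\GT.\]

The first factor permutes the subgroups $K_P(S)$ as it permutes the punctures, and the second preserves each of them by Corollary~\ref{fill}. These subgroups are distinct: for $Q\neq P$, filling in $Q$ maps $K_P(S)$ onto $K_P(S\cup Q)\neq 1$. This gives the stated description of the factors.

\subsection{The surfaces $S_2$ and $S_{1,2}$}\label{small}
The hyperelliptic involution $\iota$ of $S_{1,2}$ is central and exchanges the two punctures. So, for $S=S_2$, the element $s$ of Theorem~\ref{injection} is trivial. Filling in the puncture of $S_{2,1}$ and then cutting along $\delta$ gives type-preserving homomorphisms
\[O(S_{2,1})\to O(S_2)\hookrightarrow O(S_{1,2}).\]

The surface $S_2\ssm\delta$ contains the chain $\alpha_1,\alpha_2,\alpha_3$. By Theorem~\ref{action} and (B2), the composite sends $\Phi_F$ to the class induced by the automorphism $F_{\cB|I}$ of $\hB_4$. By (iii) of Theorem~\ref{known}, the composite is surjective, and hence so are both maps.

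By Section~\ref{general}, the type is an isomorphism $O(S_{2,1})\cong\GT$. As an automorphism has at most one type, both maps are bijective. So the type also defines isomorphisms $O(S_2)\cong\GT$ and $O(S_{1,2})\cong\GT$. This completes the proof of (ii).

\subsection{Proof of (i) of Theorem A}
For $n\leq 1$, the full and pure groups coincide. Let $n\geq 2$ and $G:=\kPG(S)$. By Theorem~\ref{birman}, $G$ has trivial center. Every $\I_0$-automorphism of $\kG(S)$ restricts to an element of $A(S)$. Indeed, $G$ is generated by nonseparating twists for $g\geq 1$ and is characteristic for $g=0$.

For $S=S_{1,2}$, we have $\kG(S)=G\times\langle\iota\rangle$, and $\langle\iota\rangle$ is the center. So $\Out^{\I_0}(\kG(S))=O(S)\cong\GT$.

Otherwise, $\Sigma_n$ injects into $O(S)$, so the centralizer of $G$ in $\kG(S)$ is trivial. By Remark~\ref{determined}, the restriction map $\Aut^{\I_0}(\kG(S))\to A(S)$ is injective. Moreover, $\kG(S)$ embeds in $A(S)$ as the preimage of $\Sigma_n$, which is normal by (ii). Conjugation by $\phi\in A(S)$ on this subgroup extends $\phi$ to $\kG(S)$, so the restriction map is also surjective. Hence
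\[\Out^{\I_0}(\kG(S))\cong O(S)/\Sigma_n\cong\GT.\]

\subsection{Naturality}\label{naturality}
In every case, the map to $\GT$ assigns to an automorphism its type. The type is unchanged by cutting along a nonseparating curve (Definition~\ref{type}) and by filling in a puncture (Corollary~\ref{fill}).

The homomorphisms $\mu_{S,S'}$ of \cite[Section~5.2]{Bo} are composites of these two operations and of a third one, which is a special case of filling in. For it, one takes a curve $\gamma$ bounding a disc with two punctures $P,Q$ and an automorphism $\phi$ preserving $\tau_\gamma^\ZZ$, and passes to the stabilizer of $\gamma$ in $\kPG(S)$ modulo $\tau_\gamma^\ZZ$. Filling in $P$ identifies this quotient with $\kPG(S\cup P)$.

The only point-pushing subgroups containing $\tau_\gamma$ are $K_P(S)$ and $K_Q(S)$, so $\pi_S(\phi)$ preserves $\{P,Q\}$. After composing with conjugation by the half twist about $\gamma$ if necessary, it fixes $P$, and the induced automorphism is $\phi^P$. Thus the isomorphisms of Theorem~A are compatible with all the $\mu_{S,S'}$ between surfaces to which the theorem applies. This completes the proof.\qed

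\begin{thebibliography}{99}

\bibitem{Asada}M. Asada. \textsl{The faithfulness of the monodromy representations associated with certain families of algebraic curves.} J. Pure Appl. Algebra \textbf{159} (2001), 123--147.

\bibitem{B3}M. Boggi. \textsl{On the procongruence completion of the Teichm\"uller modular group.} Trans. Amer. Math. Soc. \textbf{366} (2014), 5185--5221.

\bibitem{congtop}M. Boggi. \textsl{Congruence topologies on the mapping class group.} J. Algebra \textbf{546} (2020), 518--552.

\bibitem{Bo}M. Boggi. \textsl{Automorphisms of profinite mapping class groups.} arXiv:2011.15075.

\bibitem{BF}M. Boggi, L. Funar. \textsl{Automorphisms of procongruence curve and pants complexes.} J. Topol. \textbf{16} (2023), 936--989.

\bibitem{BF2}M. Boggi, L. Funar. \textsl{Automorphisms of the procongruence pants complex.} arXiv:2311.17025.

\bibitem{Drinfeld}V.G. Drinfeld. \textsl{On quasitriangular quasi-Hopf algebras and a group closely connected with $\mathrm{Gal}(\overline{\mathbb Q}/\mathbb Q)$.} Leningrad Math. J. \textbf{2} (1991), 829--860.

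\bibitem{FM}B. Farb, D. Margalit. \textsl{A primer on mapping class groups.} Princeton Math. Series \textbf{49} (2012).

\bibitem{HS}D. Harbater, L. Schneps. \textsl{Fundamental groups of moduli and the Grothendieck-Teichm\"uller group.} Trans. Amer. Math. Soc. \textbf{352} (2000), 3117--3148.

\bibitem{HLS}A. Hatcher, P. Lochak, L. Schneps. \textsl{On the Teichm\"uller tower of mapping class groups.} J. Reine Angew. Math. \textbf{521} (2000), 1--24.

\bibitem{Horel}G. Horel. \textsl{Profinite completion of operads and the Grothendieck-Teichm\"uller group.} Adv. Math. \textbf{321} (2017), 326--390.

\bibitem{HMM}Y. Hoshi, A. Minamide, S. Mochizuki. \textsl{Group-theoreticity of numerical invariants and distinguished subgroups of configuration space groups.} Kodai Math. J. \textbf{45} (2022), 295--348.

\bibitem{HM}Y. Hoshi, S. Mochizuki. \textsl{Topics surrounding the combinatorial anabelian geometry of hyperbolic curves I: inertia groups and profinite Dehn twists.} Adv. Stud. Pure Math. \textbf{63} (2012), 659--811.

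\bibitem{IM}Y. Ihara, M. Matsumoto. \textsl{On Galois actions on profinite completions of braid groups.} Contemp. Math. \textbf{186} (1995), 173--200.

\bibitem{Ivanov}N.V. Ivanov. \textsl{Automorphisms of complexes of curves and of Teichm\"uller spaces.} Int. Math. Res. Not. (1997), no.~14, 651--666.

\bibitem{LM}J. Lanier, D. Margalit. \textsl{Normal generators for mapping class groups are abundant.} Comment. Math. Helv. \textbf{97} (2022), 1--59.

\bibitem{LNS}P. Lochak, H. Nakamura, L. Schneps. \textsl{On a new version of the Grothendieck-Teichm\"uller group.} C. R. Acad. Sci. Paris \textbf{325} (1997), 11--16.

\bibitem{LNS2}P. Lochak, H. Nakamura, L. Schneps. \textsl{The Grothendieck-Teichm\"uller group $\GT$ acts on the genus $g$ mapping class group with $0$ or $1$ marked point.} arXiv:2602.12462 (2026).

\bibitem{McC}J.D. McCarthy. \textsl{Automorphisms of surface mapping class groups. A recent theorem of N. Ivanov.} Invent. Math. \textbf{84} (1986), 49--71.

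\bibitem{MN}A. Minamide, H. Nakamura. \textsl{The automorphism groups of the profinite braid groups.} Amer. J. Math. \textbf{144} (2022), 1159--1176.

\bibitem{Nakamura}H. Nakamura. \textsl{Limits of Galois representations in fundamental groups along maximal degeneration of marked curves, I.} Amer. J. Math. \textbf{121} (1999), 315--358.

\bibitem{NS}H. Nakamura, L. Schneps. \textsl{On a subgroup of the Grothendieck-Teichm\"uller group acting on the tower of profinite Teichm\"uller modular groups.} Invent. Math. \textbf{141} (2000), 503--560.

\bibitem{RZ}L. Ribes, P. Zalesskii. \textsl{Profinite groups.} Second edition, Springer-Verlag (2010).

\end{thebibliography}
\end{document}
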